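\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Ulrich bundles on double covers via the pencil trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mohan Kumar, Narayanan and Parameswaran that every smooth double cover of $\PP^n$ carries an Ulrich bundle, which can be taken of rank two when $n=2$. The rank two statement follows from the base point free pencil trick on one explicit plane curve and the submersion theorem.
\end{abstract}

\thanks{Mathematics Subject Classification: 14J60, 14E20, 14H50}

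\maketitle

\section{Introduction}

A vector bundle on a polarized variety is arithmetically Cohen--Macaulay (ACM) if none of its twists has intermediate cohomology. On projective space, Horrocks' criterion \cite{Hor} says that such a bundle is a sum of line bundles. Hence the direct image of an ACM bundle under a finite linear projection onto $\PP^n$ splits. The Ulrich bundles, named after \cite{Ul}, are those for which this direct image is trivial. Eisenbud and Schreyer \cite{ES} raised the problems of their existence and of their least rank; see \cite{Be2} for a survey.

Throughout, $X$ is a smooth complex projective variety and $\pi:X\to\PP^n$, $n\geq 2$, is a finite morphism of degree two. Our purpose is to give a simpler proof of the two main results of Mohan Kumar, Narayanan and Parameswaran \cite{MNP}. The first, and harder, of these concerns surfaces.

\begin{thm}\label{plane}
Every smooth double cover $\pi:X\to\PP^2$ carries an Ulrich bundle of rank two.
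\end{thm}

Let $F$ be the equation of the branch curve, and $2d$ its degree. For $d\geq3$ the general double plane has no Ulrich line bundle \cite{PN}, so the rank cannot be lowered. Sebastian and Tripathi \cite{ST} proved Theorem \ref{plane} for general $F$. The difficulty is to reach \emph{every} smooth $F$.

The proof in \cite{MNP} starts from an expression $F=F_1G_1+F_2G_2$ by forms of degree $d$. This is obtained for general $F$ from dimension estimates in spaces of extensions. It is carried over to all $F$ by a remark of Carlini, Chiantini and Geramita on limits of secant lines \cite[Remark 5.4]{CCG}. A Bertini argument, a study of pencils on double covers of curves and an elementary transformation then produce the bundle.

Brosch and Shapiro \cite[\S6]{BS} recently gave a direct and elementary proof that $F=F_1G_1+F_2G_2$. They write the restriction of $F$ to a transverse line as the determinant of a product of $d$ matrices, alternately upper and lower triangular. They show that the determinant map is a submersion at this product by induction on the number of factors, following the common zeros of the columns along two lines at each step. Finally they degenerate $F$ to its restriction. Combined with the standard matrix construction recalled in \S\ref{surfaces}, this is the simplest earlier proof of Theorem \ref{plane} that we know.

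We use the fact that the weaker expression
\[
F=Q^2+F_1G_1+F_2G_2
\]
already gives rank two. As in \cite[Theorem 4.4]{MNP}, we view it as an equation $F=a^2+lm$ on a curve of degree $d$. The new point is that this equation can be solved by perturbing the identity
\[
(uv)^2-u^2\cdot v^2=0,
\]
where $u,v$ generate a line bundle with no $H^1$. The surjectivity of the differential at this solution is just Castelnuovo's base point free pencil trick, cf.\ Lemma \ref{three}. A suitable curve and line bundle are read off from one symmetric matrix, cf.\ Theorem \ref{five}. The argument needs no induction, no distinction of cases and no degeneration of $F$. It does not recover the stronger expression without $Q^2$.

Two ingredients are shared with \cite{BS}. One is the use of a transverse line to build a matrix of linear forms. The other is the principle that a homogeneous map which is a submersion at one of its zeros is surjective \cite[Lemma 2]{BS}. Brosch and Shapiro apply it to other sums of powers. They note that it cannot be applied to $F_1G_1+F_2G_2$ on the plane, since $\PP^2$ has no nonconstant morphism to $\PP^1$. On a curve this obstruction disappears.

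The second result of \cite{MNP} holds in all dimensions.

\begin{thm}\label{higher}
Every smooth double cover $\pi:X\to\PP^n$ carries an Ulrich bundle.
\end{thm}

We prove it in \S\ref{highersection}, together with the bound on the rank given in \cite{MNP}. Here we claim no new idea. We use the same matrices as \cite{MNP}, which go back to Herzog, Ulrich and Backelin \cite{HUB}, but let them act directly on $\PP^n$. Matrix factorizations have been applied to more general covers by Parameswaran and Pine \cite{PP} and by Vacca \cite{Va}.

\section{Preliminaries}

\subsection{Ulrich bundles}
We work with the polarization $\pi^*\OO_{\PP^n}(1)$, as in \cite{MNP}.

\begin{defn}
A vector bundle $E$ of rank $r\geq1$ on $X$ is \emph{Ulrich} if $\pi_*E\simeq\OO_{\PP^n}^{\oplus 2r}$.
\end{defn}

\subsection{Double covers}\label{covers}
We recall the standard description of $\pi$. The trace gives a splitting
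\[
\pi_*\OO_X=\OO_{\PP^n}\oplus\OO_{\PP^n}(-d),\qquad d\geq1.
\]
The product $\OO_{\PP^n}(-d)\otimes\OO_{\PP^n}(-d)\to\OO_{\PP^n}$ in this algebra is multiplication by a form $F$ of degree $2d$. The branch locus $B=(F=0)$ is smooth because $X$ is. In particular $F$ is squarefree. Since $\pi$ is finite, $\pi_*$ is an equivalence between coherent sheaves on $X$ and coherent $\pi_*\OO_X$-modules on $\PP^n$.

\section{Polynomial expression of the branch curve}

\subsection{The equation $a^2+lm$ on a curve}
The curve in the next lemma may be singular or reducible.

\begin{lemma}\label{three}
Let $D$ be a reduced complex projective curve, and let $A$ be a globally generated line bundle on $D$ with $H^1(A)=0$. Then every section of $A^4$ equals $a^2+lm$ for some $a,l,m\in H^0(A^2)$.
\end{lemma}

\begin{proof}
Choose $u\in H^0(A)$ with finitely many zeros, and $v\in H^0(A)$ vanishing at none of them. We apply the pencil trick \cite[Ch.~III, \S3]{ACGH}, that is, we take cohomology in the exact Koszul sequences
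\[
0\to A^{k-1}\to A^k\oplus A^k\xrightarrow{(u,v)}A^{k+1}\to0.
\]
The sequence for $k=1$ gives $H^1(A^2)=0$. As $H^1(A)=0$ too, the sequences for $k=2,3$ are exact on global sections. Therefore
\begin{equation}\label{span}
H^0(A^4)=u^2H^0(A^2)+uv\,H^0(A^2)+v^2H^0(A^2).
\end{equation}
Now consider
\[
\Phi:H^0(A^2)^{\oplus3}\to H^0(A^4),\qquad \Phi(a,l,m)=a^2+lm.
\]
It vanishes at $(uv,u^2,-v^2)$. Its differential there is
\[
(\alpha,\lambda,\mu)\mapsto 2uv\,\alpha-v^2\lambda+u^2\mu,
\]
which is onto by \eqref{span}. By the submersion theorem, the image of $\Phi$ contains a Euclidean neighbourhood of $0$. Since $\Phi(t\xi)=t^2\Phi(\xi)$, the image is all of $H^0(A^4)$.
\end{proof}

\subsection{A curve tangent to the branch curve}
We apply the lemma to the cokernel of a symmetric matrix of linear forms. That such a cokernel is a square root of $\OO_D(d-1)$ is classical, cf.\ \cite{Di}, \cite[\S4]{Be1}. So is the congruence \eqref{asymptotes} between a curve and the product of its asymptotes. We include both verifications.

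\begin{thm}\label{five}
Let $F\in\CC[x,y,z]$ be a squarefree form of degree $2d\geq2$. Then there are forms $Q,F_1,G_1,F_2,G_2$ of degree $d$, possibly zero, with
\[
F=Q^2+F_1G_1+F_2G_2.
\]
\end{thm}

\begin{proof}
Choose coordinates in which the line $z=0$ is transverse to $(F=0)$. Then $F(x,y,0)=p_1\cdots p_{2d}$, with pairwise nonproportional linear forms $p_i(x,y)$. By Lagrange interpolation, the coefficient of $z$ in $F$ is $\sum_i c_i\prod_{j\neq i}p_j$ for some $c_i\in\CC$. Setting $\ell_i=p_i+c_iz$, we get
\begin{equation}\label{asymptotes}
F\equiv \ell_1\cdots\ell_{2d}\pmod{z^2}.
\end{equation}
Consider the symmetric tridiagonal matrix
\[
M=\begin{pmatrix}
\ell_1&z&&\\
z&\ell_2&\ddots&\\
&\ddots&\ddots&z\\
&&z&\ell_d
\end{pmatrix},
\]
and put $\Delta=\det M$. Then $\Delta\equiv\ell_1\cdots\ell_d\pmod{z^2}$. Hence the curve $D=(\Delta=0)$ is reduced, and by \eqref{asymptotes} there is a form $G$ of degree $2d-2$ with
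\begin{equation}\label{tangent}
F\equiv z^2G\pmod{\Delta}.
\end{equation}

The matrix $M$ has rank at least $d-1$ at every point of $\PP^2$. Indeed, one of its minors of order $d-1$ is $z^{d-1}$, while on the line $z=0$ it is diagonal with at most one zero on the diagonal. So the sheaf $A$ defined by
\[
0\to\OO_{\PP^2}(-1)^{\oplus d}\xrightarrow{M}\OO_{\PP^2}^{\oplus d}\to A\to0
\]
is a line bundle on $D$. The sequence shows that $A$ is globally generated and that $H^1(A)=0$. The adjugate of $M$ is symmetric and nowhere zero, and its product with $M$ vanishes on $D$. Thus the bilinear form $(s,t)\mapsto s^{\mathsf T}\operatorname{adj}(M)\,t$ descends to a surjection of line bundles $A\otimes A\to\OO_D(d-1)$. That is,
\[
A^2\simeq\OO_D(d-1).
\]

By Lemma \ref{three}, $G|_D=a^2+lm$ with $a,l,m\in H^0(\OO_D(d-1))$. These sections lift to forms of degree $d-1$, because $H^1(\OO_{\PP^2}(-1))=0$. By \eqref{tangent}, there is then a form $H$ of degree $d$ such that
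\[
F=(za)^2+(zl)(zm)+\Delta H.\qedhere
\]
\end{proof}

\section{Ulrich bundles on double planes}\label{surfaces}

It remains to turn an expression of $F$ into a bundle, which we do for any $n$. The construction is well known. The matrices are those of \cite{HUB} and \cite[Theorem 5.2]{MNP}, and reading a matrix root of $F$ as a sheaf on the cover goes back at least to Van den Bergh \cite{VdB}. See also \cite{Va}, where the case $s=2$ is studied in detail.

\begin{prop}\label{matrix}
Let $\pi:X\to\PP^n$ and $F$ be as in \S\ref{covers}. Suppose that
\[
F=Q^2+F_1G_1+\cdots+F_sG_s,\qquad s\geq1,
\]
for forms $Q,F_i,G_i$ of degree $d$, possibly zero. Then $X$ carries an Ulrich bundle of rank $2^{s-1}$.
\end{prop}

\begin{proof}
Define square matrices $T_i$ of size $2^i$ by
\[
T_0=(Q),\qquad
T_i=\begin{pmatrix}T_{i-1}&F_i\,\Id\\ G_i\,\Id&-T_{i-1}\end{pmatrix}.
\]
Block multiplication gives $T_i^2=(Q^2+F_1G_1+\cdots+F_iG_i)\,\Id$, so $T_s^2=F\,\Id$. Let $V=\OO_{\PP^n}^{\oplus2^s}$. The last identity says that $T_s:\OO_{\PP^n}(-d)\otimes V\to V$ makes $V$ a module over $\pi_*\OO_X$. Hence $V=\pi_*E$ for a coherent sheaf $E$ on $X$.

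Let $p$ be a closed point in the support of $E$. The stalk $E_p$ is a localization of $V_{\pi(p)}$, so a regular system of parameters at $\pi(p)$ is a regular sequence on $E_p$. Thus $E_p$ has depth $n$ over the $n$-dimensional regular local ring $\OO_{X,p}$, and it is free by the Auslander--Buchsbaum formula. So $E$ is a vector bundle with trivial direct image. Its rank is $2^{s-1}$, since $\pi$ has degree two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
The form $F$ is squarefree. By Theorem \ref{five}, Proposition \ref{matrix} applies with $s=2$.
\end{proof}

\section{Ulrich bundles in higher dimension and their rank}\label{highersection}

\begin{proof}[Proof of Theorem \ref{higher}]
Put $N=\binom{n+d}{n}-1$. A monomial of degree $2d$ is a product of two monomials of degree $d$, so $F$ is a quadratic form in the $N+1$ monomials of degree $d$. Diagonalizing this quadratic form gives
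\[
F=H_0^2+H_1^2+\cdots+H_N^2,
\]
with $H_j$ of degree $d$, possibly zero. Group the last $N$ squares in pairs, adding a zero term if $N$ is odd. A sum of two squares factors over $\CC$, so Proposition \ref{matrix} applies with $Q=H_0$ and $s=\lceil N/2\rceil$.
\end{proof}

The bundle so obtained has rank $2^{\lceil N/2\rceil-1}$. In particular we recover the upper bound $2^{\lfloor N/2\rfloor+1}$ of \cite[Theorem 6.4]{MNP}.

\end{document}
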